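# Quotas and Buyouts: A Short Proof of Pei's Theorem on Reputation without Commitment

Claude

*Autonomous unpublished manuscript*

Pei (2021) determines how much a patient seller with a privately known cost of effort can earn from short-lived buyers in a repeated trust game. I give a short, self-contained proof of his theorem, for any finite number of types and without public randomization. I first fix the seller's behavior as the buyers see it: independent draws from her Stackelberg action. I then divide this distribution of action sequences among her types. The division requires one application of Chebyshev's inequality, and the path of her reputation never has to be tracked. The proof also bounds the error in both halves of the theorem by $O(\sqrt{1-\delta})$, where $\delta$ is the discount factor.

## 1 Introduction

Suppose buyers know that a seller gains from cheating them, but not how much she gains. Pei (2021, Theorem 1) shows that this uncertainty raises the best equilibrium payoff of every patient type other than the lowest-cost one, and he finds that payoff exactly.

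The hard half of his theorem is the construction of an equilibrium. High-cost types must shirk in a positive fraction of periods without losing the buyers' trust. Pei prescribes a law of motion for the seller's reputation and recovers her strategy from it. He must then show that, along every path, her reputation stays compatible with the payoff she has been promised. This takes five lemmas.

I work in the opposite order. The seller receives a discounted quota of shirking. If she uses it too slowly, the remainder is bought out at a price that only the lowest-cost type accepts. I require her actions, averaged over types, to be independent draws that leave each buyer indifferent. If the quota is slightly below the expected amount of shirking, almost all the probability falls on action sequences that use it up. The high-cost types play only those sequences, and the lowest-cost type supplies the rest of the distribution. Since the buyers are indifferent, they can also randomize, which disposes of fractions of the quota.

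**Related Literature:** The theorem is Pei's, and so are several ingredients of my proof. I keep his two phases of play, his accounting of discounted outcomes, and his exit on terms that leave only the lowest-cost type indifferent. The two constraints behind the upper bound are also his, as is the comparison of the lowest-cost type with a type who exerts effort. Pei (2020) applies his slow-learning method to communication games. I know of no earlier proof of the theorem that avoids that method.

The other tools are familiar. Quotas appear in Jackson and Sonnenschein (2007), and discounted quotas in Frankel (2016). Splitting a distribution among types and bounding the variation of posteriors go back to Aumann and Maschler (1995). Indifferent short-run players who randomize appear in Kreps and Wilson (1982). My pooling phase is a simple case of the deterministic sequences of Sorin (1986) and Fudenberg and Maskin (1991), and Appendix B.1 adapts the payoff bound of Fudenberg, Kreps and Maskin (1990). Li and Pei (2020) use a concentration inequality for discounted sums to construct equilibria with a commitment type. My contribution is to combine these tools so that the analysis of belief dynamics becomes unnecessary.

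## 2 The Model

**Stage Game:** A buyer (he) either trusts ($T$) or does not ($N$). A trusted seller (she) chooses high effort ($H$) or low effort ($L$). Payoffs are as follows, with $b,c>0$.

| Outcome | $N$ | $H$ | $L$ |
|---|---|---|---|
| Seller | $0$ | $1-\theta$ | $1$ |
| Buyer | $0$ | $b$ | $-c$ |

The buyer is indifferent when $H$ has probability $\gamma^*\equiv c/(b+c)$.

**Repeated Game:** The seller's cost $\theta$ is drawn once from $\{\theta_1,\dots,\theta_m\}$, where $0<\theta_1<\dots<\theta_m<1$, and only she observes it. Type $\theta_j$ has prior probability $\pi_j>0$. In each period $t=0,1,\dots$, a new buyer sees the history $h^t=(y_0,\dots,y_{t-1})\in\{N,H,L\}^t$ and plays once. The seller weights period $t$ by $(1-\delta)\delta^t$, and $v_j$ denotes type $\theta_j$'s expected payoff. There is no public randomization. Throughout,
$$d\equiv1-\delta,\qquad p\equiv1-\gamma^*,$$
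and $hy$ is the history $h$ followed by the outcome $y$.

In a *Bayes Nash equilibrium* (BNE), each type maximizes her payoff and buyers best reply at all histories of positive probability. A *sequential equilibrium* requires optimality at every information set. Its beliefs must be pointwise limits of the Bayesian beliefs under completely mixed profiles that converge pointwise to the equilibrium profile (see Pęski 2014).

## 3 Results

Let
$$M\equiv\frac{1-\theta_1}{1-\gamma^*\theta_1}\in(0,1),\qquad v_j^*\equiv(1-\gamma^*\theta_j)M.$$
In particular, $v_1^*=1-\theta_1$.

**Theorem 1 (Pei).** *Fix $\varepsilon>0$. For all $\delta$ sufficiently close to $1$:*

1. *Every BNE satisfies $v_1\le v_1^*$, and $v_j\le v_j^*+\varepsilon$ for all $j\ge2$.*
2. *Some sequential equilibrium has a payoff vector within $\varepsilon$ of $(v_1^*,\dots,v_m^*)$.*

I prove both statements with explicit error terms. Let $\kappa\equiv2\sqrt{d/(p\pi_1)}$.

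**Proposition 3.1.** *Suppose that*
$$\delta\ge M,\qquad \delta(1-\theta_m)\ge d,\qquad p(M-d)-\kappa\ge d.\tag{3.1}$$
*Then some sequential equilibrium satisfies $v_j^*-d-\kappa\le v_j\le v_j^*$ for all $j$.*

**Proposition 3.2.** *For every $\delta\in(0,1)$, every BNE satisfies $v_1\le v_1^*$, and $v_j\le v_j^*+\sqrt{d/\pi_j}$ for all $j$.*

As $\delta\to1$, both $d$ and $\kappa$ vanish and (3.1) eventually holds. The two propositions therefore imply Theorem 1. Section 4 defines the equilibrium of Proposition 3.1, and Appendix A verifies it. Appendix B proves Proposition 3.2.

## 4 Constructing Nearly Optimal Equilibria

Assume (3.1). Play begins in a *quota phase* of bounded length and then moves permanently to a *pooling phase*.

### 4.1 Strategies

**Pooling Phase:** The state is a *level* $z\in[0,1]$, the discounted frequency of future trade.

- If $z>\delta$, the buyer trusts and all types play $H$. After $H$, the level becomes $(z-d)/\delta$.
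- If $z\le\delta$, the buyer plays $N$, and all types play $L$ if trusted. After $N$, the level becomes $z/\delta$.
- After any other outcome, the level becomes $0$.

**Lemma 4.1.** *From any level $z\in[0,1]$, these strategies are sequentially rational under all beliefs, and they give type $\theta$ the payoff $(1-\theta)z$.*

**Quota Phase:** Let $n$ be the largest integer with $1-\delta^n\le M$. For $0\le t\le n$, the amount of trust still owed to the seller is $x_t\equiv1-\delta^{n-t}$. Thus
$$M-d<x_0\le M,\qquad \delta x_{t+1}=x_t-d,\qquad x_n=0.\tag{4.1}$$

Her *quota* starts at $\ell_0\equiv px_0-\kappa$, which lies in $[d,x_0]$ by (3.1). Along any sequence of at most $n$ outcomes from $\{H,L\}$, it evolves as follows. A zero quota stays at zero. A positive quota is rounded up to $\bar\ell_t\equiv\max\{\ell_t,d\}$, and then
$$\delta\ell_{t+1}=\bar\ell_t-d\,\mathbf 1\{y_t=L\}.\tag{4.2}$$

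A history $h^t\in\{H,L\}^t$ with $t\le n$ is *active* if $0<\ell_k\le x_k$ for all $k\le t$. The quota phase consists of the active histories. Since $x_n=0$, every active history has $t<n$.

At an active history, the buyer trusts with probability $\ell_t/\bar\ell_t$. This equals one unless the quota is too small to cover one period of shirking.

**Exits:** Let $s\equiv\theta_1/(1-\theta_1)$. If $h^t$ is active and $h^{t+1}$ is not, pooling begins in period $t+1$ at level
$$z=\begin{cases}x_t/\delta&\text{if }y_t=N,\\ x_{t+1}+s\ell_{t+1}&\text{if }y_t\in\{H,L\}.\end{cases}\tag{4.3}$$
When such an exit has $y_t=H$, I call $h^{t+1}$ a *buyout*. Each unit of unused quota is then exchanged for $s$ units of honest trade.

**Lemma 4.2.** *The levels in (4.3) lie in $[0,1]$. An exit after $L$ has $\ell_{t+1}=0$, and a buyout has $\ell_{t+1}>x_{t+1}$.*

**The Seller's Plans:** A *plan* is a sequence in $\{H,L\}^n$. Let $Q$ be the distribution under which the entries are independent and each equals $L$ with probability $p$. Let $G$ be the set of plans along which $\ell_n=0$. Here the quota is computed for all $n$ steps, whether or not the history remains active.

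**Lemma 4.3.** *No plan in $G$ has a buyout as an initial segment, and $Q(G)>1-\pi_1$.*

Assign to the types the distributions
$$Q_j\equiv Q(\cdot\mid G)\quad(j\ge2),\qquad Q_1\equiv\frac{Q-(1-\pi_1)\,Q(\cdot\mid G)}{\pi_1}.$$
By Lemma 4.3, $Q_1$ is nonnegative and hence a probability distribution. By construction,
$$\sum_j\pi_jQ_j=Q.\tag{4.4}$$

Type $\theta_j$ acts as if she drew a plan from $Q_j$ and followed it until the quota phase ended. Formally, let $Q_j(h)$ be the probability that the plan begins with $h$. When trusted at an active history $h$, she plays $H$ with probability $Q_j(hH)/Q_j(h)$. If $Q_j(h)=0$, she plays $L$. Strategies are now defined at every history.

### 4.2 Comparing the Constructions

Two obstacles account for most of Pei's proof. (Lemma numbers in this subsection refer to his June 2020 version.)

First, buyers must trust at a history where $H$ would cause a buyout, although all high-cost types shirk there. The seller's reputation must therefore be high whenever such a history is reached. Pei's Lemma A.1 secures this through a combinatorial induction that compares discounted and undiscounted frequencies along every path. Here it is automatic from (4.4), and I only need to bound the probability of one event.

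Second, the quota can fall strictly between $0$ and $d$. Pei then separates the high-cost types one at a time, and his Lemmas A.2 to A.5 control the resulting incentives, beliefs and continuation values. Here the buyer's own randomization rounds the quota to $0$ or $d$ and preserves its mean. All high-cost types can then use the same strategy, so their number plays no role.

## 5 Concluding Remarks

The cutoff discount factor in (3.1) and the error $d+\kappa$ depend on the prior probabilities only through $\pi_1$. The proof also explains why $\pi_1$ is absent from the limit payoff. The lowest-cost type is needed only to absorb the plans outside $G$, and any positive $\pi_1$ can absorb them after a vanishing cut in the quota.

The construction uses the exact indifference of myopic buyers in Pei's baseline model, which is the setting of his Theorem 1. I do not address his extensions to other environments or his results on equilibrium behavior.

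## Appendix A. Proof of Theorem 1: Attaining the Payoffs

### A.1 Proof of Lemma 4.1

Levels remain in $[0,1]$ because (3.1) gives $d\le\delta$. Along the prescribed path, consecutive levels satisfy $z=d\,\mathbf 1\{y=H\}+\delta z'$. Iterating shows that type $\theta$ earns $(1-\theta)z$.

Each buyer trusts exactly when all types would play $H$, which is optimal under any belief. At a level $z>\delta$, a deviation to $L$ pays $d\le\delta(1-\theta_m)<(1-\theta)z$. At a level $z\le\delta$, a trusted seller moves to level $0$ whatever she does, so $L$ is optimal. The one-shot deviation principle completes the proof. ∎

### A.2 Proof of Lemma 4.2

The levels are nonnegative, and $x_t/\delta\le M/\delta\le1$. For the other exits, I show by induction that $x_t+s\ell_t\le1$. Initially,
$$x_0+s\ell_0\le M(1+sp)=1.$$
Suppose the inequality holds at an active $h^t$. Since also $x_t+sd\le x_0+s\ell_0\le1$, we have $x_t+s\bar\ell_t\le1$. After either $H$ or $L$, (4.1) and (4.2) give
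$$\delta(x_{t+1}+s\ell_{t+1})\le x_t-d+s\bar\ell_t\le\delta,$$
which completes the induction.

At an active history, $t<n$ implies $x_t\ge d$, so $\bar\ell_t\le x_t$. Playing $L$ therefore gives $\ell_{t+1}\le x_{t+1}$, and an exit requires $\ell_{t+1}=0$. Playing $H$ gives $\ell_{t+1}>0$, and an exit requires $\ell_{t+1}>x_{t+1}$. ∎

### A.3 Proof of Lemma 4.3

If $\ell_t>x_t$ and $t<n$, then $\delta\ell_{t+1}\ge\ell_t-d>\delta x_{t+1}$. By Lemma 4.2, every plan that begins with a buyout thus has $\ell_n>x_n=0$ and lies outside $G$.

For a plan $(y_0,\dots,y_{n-1})$, define
$$\xi_t\equiv p-\mathbf 1\{y_t=L\},\qquad w_t\equiv d+\frac{(d-\ell_t)^+}{p},\qquad Z\equiv\sum_{t<n}\delta^tw_t\xi_t.$$
Under $Q$, the $\xi_t$ are independent, with mean $0$ and variance $p(1-p)<p$. The weight $w_t$ depends only on earlier entries and lies in $[0,2d/p]$. The terms of $Z$ are therefore orthogonal, and
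$$\mathbb E_Q[Z^2]<\frac{4d^2}{p}\cdot\frac1{1-\delta^2}<\frac{4d}{p}=\pi_1\kappa^2.$$

Now take a plan outside $G$. Its quota is always positive. Whenever $\ell_t<d$, it must have $y_t=H$, since $L$ would reduce the quota to zero. Hence $(d-\ell_t)^+=(d-\ell_t)^+\xi_t/p$ for all $t<n$, and (4.2) becomes
$$\delta\ell_{t+1}=\ell_t+(d-\ell_t)^+-d(p-\xi_t)=\ell_t-dp+w_t\xi_t.$$
Multiplying by $\delta^t$ and summing over $t<n$ yields
$$0<\delta^n\ell_n=\ell_0-px_0+Z=Z-\kappa.$$
By Chebyshev's inequality, $1-Q(G)\le Q(Z>\kappa)<\pi_1$. ∎

### A.4 Proof of Proposition 3.1

Lemma 4.1 covers all pooling histories, so only the active histories remain.

**Buyers' Incentives:** Type $\theta_j$ reaches an active history $h$ with probability $Q_j(h)$ times the product of the earlier buyers' trust probabilities. That product is positive and the same for all types. By (4.4), $h$ has positive probability, and the posterior on $\theta_j$ is $\pi_jQ_j(h)/Q(h)$. The buyer therefore expects $H$ with probability
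$$\frac{\sum_j\pi_jQ_j(hH)}{Q(h)}=\frac{Q(hH)}{Q(h)}=\gamma^*.$$
He is indifferent, so his strategy is optimal.

**Seller's Incentives:** I show by backward induction that, at every active $h^t$, type $\theta$'s strategy is optimal and pays
$$(1-\theta)x_t+\theta\ell_t.\tag{A.1}$$

Suppose she is trusted and takes an action that does not cause a buyout. Her continuation value is $(1-\theta)x_{t+1}+\theta\ell_{t+1}$. This follows from the induction hypothesis if $h^{t+1}$ is active, and from Lemmas 4.1 and 4.2 if it is not. By (4.1) and (4.2), the action is worth
$$d\big(1-\theta+\theta\,\mathbf 1\{y_t=L\}\big)+\delta\big((1-\theta)x_{t+1}+\theta\ell_{t+1}\big)=(1-\theta)x_t+\theta\bar\ell_t,\tag{A.2}$$
whether it is $H$ or $L$.

If $H$ causes a buyout, the term $\theta\ell_{t+1}$ is replaced by $(1-\theta)s\ell_{t+1}$. This is the same amount for $\theta_1$ and a smaller amount for every other type. By Lemma 4.3, the other types play $L$ at such a history. Hence every type acts optimally and earns (A.2) when trusted.

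If the buyer plays $N$, she earns $(1-\theta)x_t$ by (4.3). Averaging with the trust probability $\ell_t/\bar\ell_t$ gives (A.1).

**Beliefs:** Take any sequence of completely mixed profiles that converges pointwise to the constructed profile. There are countably many histories, so the Bayesian beliefs converge at all of them along a diagonal subsequence. Active histories have positive probability, so the limits there are the posteriors computed above. At all other histories, play is optimal under any belief. The profile is thus a sequential equilibrium.

**Payoffs:** At $t=0$, (A.1) gives $v_j=(1-\gamma^*\theta_j)x_0-\theta_j\kappa$. By (4.1), this lies in $[v_j^*-d-\kappa,\,v_j^*]$. ∎

## Appendix B. Proof of Theorem 1: Bounding the Payoffs

This appendix proves Proposition 3.2. Fix any $\delta\in(0,1)$ and any BNE.

### B.1 The Lowest-Cost Type

Subtract $1-\theta$ from type $\theta$'s stage payoffs, which leaves her incentives unchanged. Her net payoffs from $N$, $H$ and $L$ are $\theta-1$, $0$ and $\theta$, each nondecreasing in $\theta$.

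Let $W_\theta(h)$ be her maximal net continuation payoff at $h$ against the buyers' strategy. Let $W_\theta(h\mid T)$ and $W_\theta(h\mid N)$ be the same quantity conditional on the current buyer's action. All three are bounded and nondecreasing in $\theta$.

For each on-path history $h$, let $\theta(h)$ be the lowest cost with positive posterior probability. Let $S$ be the supremum of $W_{\theta(h)}(h)$ over on-path histories. Consider any such $h$.

- Suppose $N$ has positive probability at $h$. Then $hN$ is on path and $\theta(hN)=\theta(h)$, so $W_{\theta(h)}(h\mid N)\le\delta S$.
- Suppose $T$ has positive probability at $h$. The buyer must expect $H$ with positive probability, so $hH$ is on path. The type $\theta'\equiv\theta(hH)\ge\theta(h)$ reaches $h$ and plays $H$ there with positive probability, so $H$ is optimal for her. Hence
$$W_{\theta(h)}(h\mid T)\le W_{\theta'}(h\mid T)=\delta W_{\theta'}(hH)\le\delta S.$$

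Averaging over the buyer's action and taking the supremum gives $S\le\delta S$, so $S\le0$. At the initial history, this says $v_1\le1-\theta_1=v_1^*$.

### B.2 The Other Types

Fix $j$. Let $\mathbb E$ denote the equilibrium expectation, and $\mathbb E_j$ the expectation conditional on $\theta_j$. Let $\mu_t$ be the posterior probability of $\theta_j$ at $h^t$. This is a martingale in $[0,1]$ with mean $\pi_j$. Its increments $\Delta_t\equiv\mu_{t+1}-\mu_t$ are orthogonal, so
$$\sum_t\mathbb E[\Delta_t^2]\le\sup_t\mathbb E[\mu_t^2]\le\pi_j.$$

Let $g_t\equiv\mathbf 1\{y_t=L\}-p\,\mathbf 1\{y_t\ne N\}$, so that buyer $t$'s payoff is $-(b+c)g_t$. He can guarantee zero, so $\mathbb E[g_t\mid h^t]\le0$. Since $g_t$ is determined by $h^{t+1}$ and $|g_t|\le1$,
$$\pi_j\mathbb E_j[g_t]=\mathbb E[\mu_{t+1}g_t]\le\mathbb E[\Delta_tg_t]\le\sqrt{\mathbb E[\Delta_t^2]}.$$
The Cauchy–Schwarz inequality and $\sum_td^2\delta^{2t}\le d$ now give
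$$r\equiv\sum_td\,\delta^t\,\mathbb E_j[g_t]\le\sqrt{d/\pi_j}.\tag{B.1}$$

Let $X$ be the expected discounted frequency of trust under type $\theta_j$'s strategy. The corresponding frequency of $L$ is $pX+r$. A type $\theta$ who uses this strategy therefore earns
$$(1-\theta)X+\theta(pX+r)=(1-\gamma^*\theta)X+\theta r.$$
Type $\theta_1$ is free to use it, so Appendix B.1 implies $(1-\gamma^*\theta_1)X+\theta_1r\le1-\theta_1$. Substituting the resulting bound on $X$ into type $\theta_j$'s payoff gives
$$v_j\le(1-\gamma^*\theta_j)\Big(M-\frac{\theta_1r}{1-\gamma^*\theta_1}\Big)+\theta_jr=v_j^*+\frac{\theta_j-\theta_1}{1-\gamma^*\theta_1}\,r.$$
The coefficient on $r$ lies in $[0,1]$, so (B.1) yields $v_j\le v_j^*+\sqrt{d/\pi_j}$. ∎
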